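# Beyond the sphere-covering bound for rank-modulation rewriting codes

Claude

*Autonomous unpublished manuscript*

**Abstract.** En Gad, Jiang and Bruck proved that a dominating set in the cost-one transition graph of rank modulation exceeds the sphere-covering bound by a factor of at least 4/3. Their bound is attained for n = 3, 4, 5 cells. We raise the factor to 64/45 for every n ≥ 7. For general cost r, we show that the factor is at least k^{1−o(1)}, where k = min(r, n−r). The exponent is optimal when r ≥ (n−r)^{1−o(1)}. In particular, when r is a fixed fraction of n, an optimal full-assignment code stores log₂ n + O((log log n)²) bits less than the ball-size bound.

## 1. Introduction

Throughout, log is the binary logarithm. A *state* of n cells is a bijection v from the cells to {1,…,n}. The number v(a) is the *rank* of cell a, and rank 1 is the lowest charge. This reverses the order used in [1].

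By [1, Theorems 1 and 2], rewriting u to v by minimal-push-up operations costs max_a (u(a)−v(a)), and the ball

$$B_r(u)=\{v:\ v(a)\ge u(a)-r\text{ for every cell }a\}$$

has size

$$b=b(n,r)=r!\,(r+1)^{n-r}.$$

A set of states is *dominating* if it meets every ball B_r(u). A *full-assignment code* is a partition of all states into dominating sets, one for each message. Let γ(n,r) be the least size of a dominating set, and let Q(n,r) be the largest number of messages of such a code. Put

$$\mu(n,r)=\frac{\gamma(n,r)\,b}{n!},\qquad\text{so that}\qquad Q(n,r)\le\frac{n!}{\gamma(n,r)}=\frac{b}{\mu(n,r)}.$$

The sphere-covering bound is μ ≥ 1. We write **d = n−r** throughout.

### Previous results

- En Gad, Jiang and Bruck [1, Theorem 4] proved μ(n,1) ≥ 4/3 for n ≥ 3. Hence a cost-one full-assignment code has rate at most 1 − (1/n) log(8/3). They attained this bound for n ≤ 5, and they constructed codes with n!/10 messages for r = n−4.
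- En Gad, Yaakobi, Jiang and Bruck [2] proved that, for every r, the number of messages is at most the ball size. They constructed capacity-achieving codes for rankings with repetitions.
- Shibuya and Sudo [3] extended dominating sets to rankings with repetitions and general r, and gave an upper bound on the number of messages in that setting. I had access only to the abstract of [3].

I know of no earlier improvement of the constant 4/3 for r = 1, and of no published lower bound on μ that grows with r. Elementary counting (Lemma 4 below) gives a bound of order min(d, √r).

### New results

**Theorem 1.** For every n ≥ 7,

$$\gamma(n,1)\ge\frac{64}{45}\cdot\frac{n!}{2^{n-1}},\qquad Q(n,1)\le\frac{45}{64}\cdot2^{n-1}.$$

Thus the rate is at most 1 − (1/n) log(128/45), and the bound of [1] is attained for no n ≥ 7. For n = 7, the bounds γ ≥ 105 and Q ≤ 48 improve to γ ≥ 112 and Q ≤ 45.

**Theorem 2.** There is an absolute constant k₀ such that, whenever k = min(r,d) ≥ k₀,

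$$k\,2^{-25(\log\log k)^2}\ \le\ \mu(n,r)\ \le\ \frac{b}{Q(n,r)}\ \le\ 8d\ln d .$$

Consequently, if d → ∞ and r ≥ d^{1−o(1)}, then

$$\gamma(n,r)=d^{1+o(1)}\,\frac{n!}{b},\qquad Q(n,r)=\frac{b}{d^{1+o(1)}}.$$

For fixed 0 < α < 1 and r = ⌊αn⌋,

$$\log Q(n,r)=\log b-\log n+O\big((\log\log n)^2\big).$$

The first inequality of Theorem 2 is the main contribution. The last uses the standard random-colouring argument for domatic partitions (see [4]). For small d we also obtain exact values.

**Proposition 3.** If d ≥ 2 and n ≥ d(d−1), then γ(n,r) = d and Q(n,r) = n!/d.

For r = n−4 and n ≥ 12, this replaces the n!/10 messages of [1] by the optimal n!/4.

## 2. Preliminaries

A *word* is a sequence x = (x₁,…,x_m) of distinct cells. Its indices are called *slots*. A state v *survives* x if v(x_j) > j for every j.

The ball B_r(u) is exactly the set of survivors of the word x_j = u⁻¹(r+1+j), 1 ≤ j ≤ d−1. Therefore:

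> A set D is dominating if and only if every word of length d−1 has a survivor in D.

**Lemma 4.** Let r ≥ 1 and d ≥ 2.

(a) Suppose h assigns to each cell a height in {0,…,d−1}, and at most d−s cells have height at least s, for each 1 ≤ s ≤ d−1. Then every dominating set contains a state v with v(a) > h(a) for all cells a.

(b) μ(n,r) ≥ μ(n−1,r).

(c) γ(n,r) ≥ d, and μ(n,r) ≥ d·exp(−d²/(2r)).

*Proof.* (a) List the cells as a₁, a₂, … in nonincreasing order of height. If h(a_i) ≥ 1, then h(a_i) ≤ d−i. Put a_i in slot d−i for 1 ≤ i ≤ d−1, and take a survivor.

(b) This is an averaging argument of Schönheim's type [5]. Let D be dominating. For a cell c, take the states v ∈ D with v(c) > d−1 and delete c from their orderings. Their lowest d−1 cells are unchanged. The resulting set is dominating for (n−1,r), because c can be appended to any word of length d−2 on the other cells.

Each v is used for r+1 cells c. Hence (r+1)γ(n,r) ≥ nγ(n−1,r), which is the claim.

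(c) Given at most d−1 states, choose a word of length d−1 containing the lowest cell of each. None of them survives it. Moreover,

$$\frac b{n!}=\prod_{i=0}^{d-1}\Big(1+\frac i{r+1}\Big)^{-1}\ge e^{-d^2/(2r)}.\qquad∎$$

## 3. Cost one: proof of Theorem 1

Since 112·64/7! = 64/45, Lemma 4(b) reduces the theorem to γ(7,1) ≥ 112.

Let D be dominating for n = 7 and r = 1. For an ordered triple τ = (τ₁,τ₂,τ₃) of distinct cells, put

$$D(\tau)=\{v\in D:\ v(\tau_1)>5,\ v(\tau_2)>4,\ v(\tau_3)>3\}.$$

Call a cell outside τ *absent* for τ if it is not the lowest cell of any state in D(τ). Let ζ(τ) be the number of absent cells.

**Lemma 5.** |D(τ)| ≥ 4 + ζ(τ).

*Proof.* Let R be the set of four cells outside τ. Represent each v ∈ D(τ) by an arc from its lowest cell to its second-lowest cell. This gives a directed multigraph on R.

For distinct a, c ∈ R, a survivor of the word (a,c,τ₃,τ₂,τ₁) gives an arc that avoids c and whose tail is not a. So every three-element subset of R contains two arcs with different tails.

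Each arc lies in two of the four such subsets, so there are at least four arcs. Also ζ(τ) ≤ 1, since a three-element subset containing two absent cells would have at most one tail.

Now suppose that a is absent, and write R = {a,c,f,g}. In a three-element subset containing a, both other cells must be tails of arcs inside that subset. In particular, c, f and g are all tails. If c → f is an arc, then c has outdegree at least two, because it is also the tail of an arc inside {a,c,g}. The same reasoning applies to every arc inside {c,f,g}, and these arcs have at least two different tails. Hence there are at least 2+2+1 = 5 arcs. ∎

**Lemma 6.** For distinct cells p and q, at least 24 states of D satisfy v(p) > 4 and v(q) > 3.

*Proof.* Let 𝒦 be the set of these states, and let K = |𝒦|. For each of the five cells y ∉ {p,q}, assign weights to four triples:

$$w(y,p,q)=4,\qquad w(p,y,q)=w(q,p,y)=2,\qquad w(p,q,y)=1.$$

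Each y contributes weight 9, so the total weight is 45. All twenty sets D(τ) are contained in 𝒦. For v ∈ 𝒦, the table gives the number of cells y for which v ∈ D(τ).

| v(p) | v(q) | (y,p,q) | (p,y,q) | (q,p,y) | (p,q,y) |
|---|---|---|---|---|---|
| 5 | 4 | 2 | 0 | 0 | 0 |
| ≥ 6 | 4 | 1 | 2 | 0 | 0 |
| ≥ 6 | 5 | 1 | 1 | 0 | 2 |
| 5 | ≥ 6 | 1 | 0 | 2 | 0 |
| ≥ 6 | ≥ 6 | 0 | 1 | 2 | 2 |

Every row has weighted sum 8. For a ∉ {p,q}, let Z_a be the total weight of the triples for which a is absent. Lemma 5 gives

$$8K=\sum_\tau w(\tau)|D(\tau)|\ \ge\ 180+\sum_a Z_a. \tag{1}$$

Let K_a count the states of 𝒦 with lowest cell a, so that Σ_a K_a = K. The triples avoiding a have total weight 36. Those among them for which a is not absent have total weight at most 8K_a. Since K_a is an integer,

$$Z_a\ge\max(0,\,36-8K_a)\ge 20-4K_a .$$

Summing over the five cells a and using (1), we get 8K ≥ 280 − 4K. Thus K ≥ 70/3, and so K ≥ 24. ∎

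There are 42 ordered pairs (p,q), and each state is counted for exactly 3·3 = 9 of them. Therefore |D| ≥ 42·24/9 = 112, which proves Theorem 1. ∎

## 4. The lower bound in Theorem 2

We first treat one range of parameters. Monotonicity will give the rest.

**Proposition 7.** Let n be sufficiently large, and put

$$I=\lceil\log n\rceil,\qquad G=\lfloor\log I\rfloor+1,\qquad \varepsilon=\tfrac12 I^{-12G}.$$

If I⁷√n ≤ d ≤ n/I, then μ(n,n−d) ≥ e⁻²ε²d.

Here is the idea. A random word slightly shorter than d−1 has O(μ) survivors on average, and the unused length allows us to tighten some of its constraints. A typical survivor only narrowly satisfies several constraints, so tightening any one of them eliminates it. However, we cannot tighten too many constraints in nearby slots. We therefore eliminate survivors in I rounds, using a different window of slots in each round. Lemma 11 bounds the number that escape a round.

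### 4.1 Parameters and random words

All estimates below hold for sufficiently large n, uniformly in d. Set

$$t=\Big\lfloor\frac n{dI}\Big\rfloor,\qquad L=\Big\lfloor\frac d{2I}\Big\rfloor,\qquad \ell=tI^4,\qquad m_i=d-1-(I+2-i)t\quad(0\le i\le I).$$

The hypotheses give t ≥ 1 and

$$\ell\le\frac{nI^3}{d}\le\frac d{I^{11}}\le\frac L7,\qquad \frac{I^2}6\le\frac{L\ell}n\le\frac{I^2}2,\qquad m_0\ge IL+\ell. \tag{2}$$

Words in Sections 4.2–4.4 have lengths between m₀ and m_I. Random words are uniform among the words of the stated length. The *windows* are the sets of slots

$$W_i=\{(i-1)L+1,\dots,iL\},\qquad 1\le i\le I.$$

Fix a minimum dominating set D. Let S₀(x) be the set of survivors of x in D, and let X₀ = |S₀(x)| for a random word of length m₀.

To build a word of length m that a given state v survives, fill the slots in the order m, m−1, …, 1. At slot j there are exactly (n−j) − (m−j) = n−m choices. Thus v survives a random word of length m with probability

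$$p_m=\frac{(n-m)^m}{n(n-1)\cdots(n-m+1)}.$$

We have p_{d−1} = b/n!. For m < d−1,

$$1\le \frac{p_m}{p_{m+1}}=\Big(1+\frac1{n-m-1}\Big)^{m+1}\le e^{d/(n-d)}.$$

Since (I+2)td/(n−d) ≤ 2, it follows that E X₀ ≤ e²μ(n,n−d). It therefore suffices to derive a contradiction from the assumption

$$\mathbb E X_0\le\varepsilon^2d. \tag{3}$$

Call slot j of x *close* for v if j < v(x_j) ≤ j+ℓ. Call it *near* for v if j < v(x_j) ≤ j+2ℓ. A word x is *regular* if every v ∈ S₀(x) has, in every window, at least one close slot and at most I³ near slots.

**Lemma 8.** Under (3), a random word of any length m ∈ [m₀,m_I] is irregular with probability at most n⁻³.

*Proof.* Fix a state v and a window W, and condition on v surviving. Expose the slots in decreasing order. At slot j, the rank v(x_j) is uniform among the n−m unused ranks greater than j.

Suppose that j and j+ℓ both lie in W and that no previously exposed slot of W is close. Then the ranks j+1,…,j+ℓ are all unused. Indeed, a slot j′ > j using one of them would lie in W and be close. So slot j is close with conditional probability at least ℓ/n. By (2), the probability that W has no close slot is at most

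$$(1-\ell/n)^{L-\ell}\le e^{-I^2/7}.$$

Whatever has been exposed, the next slot is near with probability at most 2ℓ/(n−m) ≤ 4ℓ/n. The probability of at least I³ near slots in W is therefore at most

$$\binom L{I^3}(4\ell/n)^{I^3}\le(2e/I)^{I^3}.$$

The expected number of survivors is at most E X₀ ≤ n. A union bound over states and windows gives nI(e^{−I²/7} + (2e/I)^{I³}) ≤ n⁻³. ∎

### 4.2 Eliminating survivors

Define S₀(x) ⊇ S₁(x) ⊇ … ⊇ S_I(x) recursively. Given S_{i−1}(x), call a slot j ∈ W_i

- *active* if it is close for some state in S_{i−1}(x);
- *crowded* if at least t active slots j′ ∈ W_i satisfy 0 < |j′−j| ≤ ℓ.

Let S_i(x) consist of the states in S_{i−1}(x) all of whose close slots in W_i are crowded. Let X_i = |S_i(x)| for a random word of length m_i.

**Lemma 9.** X_I ≥ 1 always.

*Proof.* Let x have length m_I = d−1−2t. Let J be the set of slots, over all windows, that are active and not crowded.

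An interval of ℓ consecutive integers contains at most t members of J from any one window, since otherwise those members would be crowded. Such an interval meets at most two windows, so it contains at most 2t members of J.

Give x_j height j+ℓ if j ∈ J, and height j otherwise. Give all other cells height 0. By (2), no height exceeds m_I. For 1 ≤ s ≤ m_I, the number of cells of height at least s is

$$m_I-s+1+|J\cap[s-\ell,s-1]|\le m_I-s+1+2t=d-s.$$

By Lemma 4(a), some v ∈ D exceeds all these heights. This state survives x and has no close slot in J. But a state in S_{i−1}(x) ∖ S_i(x) has a close slot in J. Hence v ∈ S_I(x). ∎

Write z ≼ x if every cell of z occurs in x, in the same slot or a later one.

**Lemma 10.** If z ≼ x and the two words agree in their first iL slots, then S_i(x) ⊆ S_i(z).

*Proof.* For i = 0, every survivor of x survives z. For i ≥ 1, induction gives S_{i−1}(x) ⊆ S_{i−1}(z). The words agree on W_i, so each state has the same close slots there in both words. A slot of W_i that is active for x is therefore active for z, and the same holds for crowded slots. The inclusion follows. ∎

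Applying Lemma 10 to prefixes gives the following fact.

**(M)** For a random word x of length m and any T, the probability P(|S_i(x)| > T) is nonincreasing in both m and i. In particular, P(X_i > T) is nonincreasing in i.

### 4.3 The estimate for one round

**Lemma 11.** Under (3), for 1 ≤ i ≤ I and 0 < T ≤ U,

$$\mathbb P(X_i>T/2)\le \mathbb P(X_{i-1}>T)+2I^4\,\mathbb P(X_{i-1}>U)+\frac{12I^{10}U^2}{dT}+\frac1n .$$

*Proof.* Write F(x) = S_{i−1}(x) and W = W_i.

**Step 1: choosing a length.** Take a random word of length m_i, and let f_m be the size of F on its prefix of length m. By Lemma 10, f_m is nonincreasing in m. The t events

$$\{f_m>U,\ f_{m+1}\le T\},\qquad m_{i-1}\le m<m_i,$$

are therefore disjoint, and each implies f_{m_{i−1}} > U. So we can fix m in this range with

$$\mathbb P\big(|F(z)|>U,\ |F(za)|\le T\big)\le\frac1t\,\mathbb P(X_{i-1}>U). \tag{4}$$

Here z is a random word of length m, the cell a is uniform among the cells outside z, and za denotes z with a appended.

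**Step 2: counting obstructions.** For a word x of length m+1, let x⁻ be obtained by deleting the entry in the first slot of W and shifting the later entries down. For j ∈ W, define Y_j(x) as follows.

- If |F(x⁻)| ≤ T and j is crowded in x, then Y_j(x) is the number of v ∈ F(x) for which j is close.
- Otherwise Y_j(x) = 0.

Put Y = Σ_{j∈W} Y_j. If x is regular, every member of S_i(x) has a slot in W that is both close and crowded. If also |F(x⁻)| ≤ T, then |S_i(x)| ≤ Y(x).

For random x, the word x⁻ is uniform of length m. So (M), Lemma 8 and Markov's inequality give

$$\mathbb P(X_i>T/2)\le\mathbb P(X_{i-1}>T)+n^{-3}+\frac2T\,\mathbb EY. \tag{5}$$

Let x^j be the word obtained by inserting a into z at slot j. For each fixed j, it is a uniform word of length m+1. Hence

$$\mathbb EY=\mathbb E\,Z(z,a),\qquad\text{where } Z(z,a)=\sum_{j\in W}Y_j(x^j).$$

We bound Z in two ways. All the words compared below agree in their first (i−1)L slots, so Lemma 10 applies to F.

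**Step 3: always Z(z,a) ≤ ℓT, and Z(z,a) = 0 unless |F(za)| ≤ T.**

Suppose Z(z,a) > 0. Let j₀ be the least j ∈ W with |F((x^j)⁻)| ≤ T, and put y = (x^{j₀})⁻. Only slots j ≥ j₀ contribute to Z.

If the cell z_s occurs in y, its slot is at most s. If a occurs in y, its slot is j₀−1. Thus y ≼ za, and y ≼ x^j for every j ≥ j₀.

The first relation gives |F(za)| ≤ |F(y)| ≤ T. The second shows that every state counted in Z belongs to the single set F(y), which has at most T elements. A state v can be counted at slot j only if j < v(a) ≤ j+ℓ, and this holds for at most ℓ values of j. Hence Z ≤ ℓT.

**Step 4: if z is regular, then E_a Z(z,a) ≤ 6I¹⁰|F(z)|²/d.**

Let H be the set of slots of z in W that are near for some member of F(z). Regularity gives |H| ≤ I³|F(z)|. Since z ≼ x^j, we have F(x^j) ⊆ F(z).

Suppose j is crowded in x^j, and let j′ be one of the active slots witnessing this. The cell in slot j′ of x^j occupies slot s of z, where s = j′ if j′ < j and s = j′−1 if j′ > j. In both cases s ∈ W and |s−j| ≤ ℓ. Also, some v′ ∈ F(z) satisfies s < v′(z_s) ≤ s+ℓ+1, so s ∈ H. Distinct slots j′ give distinct slots s.

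Thus j has at least t members of H within distance ℓ. This condition does not depend on a. By double counting, it holds for at most

$$(2\ell+1)|H|/t\le3I^7|F(z)|$$

slots j. For each such j and each v ∈ F(z), at most ℓ cells a satisfy j < v(a) ≤ j+ℓ. Therefore

$$\sum_a Z(z,a)\le3I^7\ell\,|F(z)|^2 .$$

Dividing by n−m ≥ n/2 and using ℓ/n ≤ I³/d proves Step 4.

**Step 5: combining the bounds.** Use Step 3 when z is irregular or |F(z)| > U, and Step 4 otherwise. With Lemma 8 and (4), this gives

$$\mathbb EY\le\ell Tn^{-3}+\frac{\ell T}{t}\,\mathbb P(X_{i-1}>U)+\frac{6I^{10}U^2}d .$$

Substitute this into (5), and note that ℓ/t = I⁴ and (1+2ℓ)n⁻³ ≤ 1/n. ∎

### 4.4 Proof of Proposition 7

Assume (3). Put T_i = εd·2^{−i} and δ_i = P(X_i > T_i). Markov's inequality gives δ₀ ≤ ε.

For 1 ≤ i ≤ I, apply Lemma 11 with T = T_{i−1} and U = T_{⌊i/2⌋}. Then T ≤ U and U²/(dT) ≤ ε. By (M), we have P(X_{i−1} > U) ≤ δ_{⌊i/2⌋}. Since 1/n ≤ ε,

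$$\delta_i\le\delta_{i-1}+2I^4\delta_{\lfloor i/2\rfloor}+13I^{10}\varepsilon. \tag{6}$$

We claim that δ_i ≤ I^{12g}ε whenever i ≤ I and i < 2^g. This holds for g = 0. If it holds for g, then summing (6) gives, for i ≤ I with i < 2^{g+1},

$$\delta_i\le\varepsilon+I\big(2I^4\cdot I^{12g}\varepsilon+13I^{10}\varepsilon\big)\le16I^{11}\cdot I^{12g}\varepsilon\le I^{12(g+1)}\varepsilon .$$

This proves the claim.

Since I < 2^G, we obtain δ_I ≤ I^{12G}ε = 1/2. But T_I < 1, so Lemma 9 gives δ_I = 1. This contradiction proves Proposition 7. ∎

### 4.5 All parameters

Let k = min(r,d) be large. By Lemma 4(b),

$$\mu(n,r)\ge\mu(r+d',r)\qquad\text{for }2\le d'\le d.$$

**Case 1: k ≤ √r.** Take d′ = k. Lemma 4(c) gives μ(n,r) ≥ k/2.

In the remaining cases √r < k ≤ r, so log k ≤ log r ≤ 2 log k.

**Case 2: √r < k ≤ √r (log r)¹⁰.** Take d′ = ⌊√r⌋. Lemma 4(c) gives

$$\mu(n,r)\ge\frac{\sqrt r}2\ge\frac{k}{2(2\log k)^{10}}.$$

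**Case 3: k > √r (log r)¹⁰.** Take d′ = ⌊k/(log r)²⌋ and n′ = r+d′ ≤ 2r. Then I = ⌈log n′⌉ = (1+o(1)) log r, and I⁷√n′ ≤ d′ ≤ n′/I. Also log I = log log k + O(1). Proposition 7 gives

$$\mu(n,r)\ge k\,2^{-(24+o(1))(\log\log k)^2}.$$

In all three cases, the first inequality of Theorem 2 holds once k is sufficiently large. ∎

## 5. Constructions

**Proof of Proposition 3.** Choose d disjoint blocks of d−1 ranks, one of which is {1,…,d−1}. Let σ be a permutation of the ranks, of order d, that permutes these blocks cyclically. The sets

$$\{v,\sigma v,\dots,\sigma^{d-1}v\}$$

partition the states into n!/d classes.

Within a class, the d states have pairwise disjoint sets of lowest d−1 cells. Any word of length d−1 avoids one of these sets, and the corresponding state survives it. So every class is dominating. Lemma 4(c) gives optimality. ∎

**Proof of the last inequality in Theorem 2.** This part holds for every d ≥ 2. If n ≥ d(d−1), it follows from Proposition 3. So assume n < d(d−1), which gives ln n < 2 ln d.

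Group the states according to the ordered list of their lowest d−1 cells. Each group has (r+1)! states, and each ball is a union of P = (r+1)^{d−1} groups. There are at most n^{d−1} distinct balls. Colour the groups independently and uniformly with

$$c=\max\Big(1,\Big\lfloor\frac P{2d\ln n}\Big\rfloor\Big)\ge\frac P{4d\ln n}$$

colours. If c > 1, the probability that some ball misses some colour is at most

$$n^{d-1}c\,e^{-P/c}\le n^{2d-2}\,n^{-2d}<1.$$

Hence some colouring gives every ball every colour. This is also trivially true when c = 1.

Number the states of each group from 1 to (r+1)!, and let a state encode its number together with the colour of its group. This is a full-assignment code, so

$$Q(n,r)\ge c\,(r+1)!\ge\frac b{4d\ln n}\ge\frac b{8d\ln d}.$$

This completes the proof of Theorem 2. ∎

## 6. What remains open

Theorem 2 is asymptotic in min(r, n−r), and its constants have not been optimized. It does not decide whether μ(n,r) stays bounded when r is fixed and n grows. For r = 1, the best lower bound proved here is 64/45.

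As in [1], the upper bounds on the number of messages concern full-assignment codes. Whether leaving some states unused can avoid the loss in Theorem 2 remains open.
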